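\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcal}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}

\title[Spectrality has no Borel characterization]{Spectrality of Infinite Convolutions Generated by Hadamard Triples Has No Borel Characterization}
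\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{(R_n,B_n,L_n):n\ge1\}$ be a sequence of Hadamard triples in $\mathbb{R}^d$, and let
$$\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\cdots*\delta_{(R_n\cdots R_1)^{-1}B_n}*\cdots.$$
A much studied question asks for which sequences $L^2(\mu)$ has an orthonormal basis of exponentials. We prove that for every $d\ge2$ these sequences form a complete analytic set. Hence no combination of countably many arithmetic conditions, estimates and limits is necessary and sufficient for the spectrality of $\mu$. For the proof we attach an infinite convolution in the plane to each set $S$ of vertices of the binary tree, and show that it is spectral if and only if some branch meets $S$ infinitely often. By a different construction we show that the spectral measures on $[0,1]$ form a complete analytic set. So spectrality of measures is not a Borel property in any dimension.
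\end{abstract}

\maketitle

\section{Introduction}

For a closed set $K\sse\R^d$, let $\mcal P(K)$ be the space of Borel probability measures on $K$ with the weak topology. Write $e(t)=e^{2\pi it}$ and $e_\lambda(x)=e(\lambda\cdot x)$. A measure $\mu\in\mcal P(\R^d)$ is \emph{spectral} if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$ for some $\Lambda\sse\R^d$, and such a set $\Lambda$ is a \emph{spectrum} of $\mu$. The search for a characterization of spectrality began with Fuglede \cite{Fuglede}, who proposed translational tiling as the criterion for Lebesgue measure on a set. This criterion was refuted by Tao \cite{Tao} for $d\ge5$, and counterexamples have now reached the plane \cite{Zhang}. The first singular continuous spectral measure was found by Jorgensen and Pedersen \cite{JP}.

Most singular examples come from the following construction. Let $R$ be a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$, and let $B,L\sse\Z^d$ satisfy $2\le\#B=\#L<\infty$. Then $(R,B,L)$ is a \emph{Hadamard triple} if
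\begin{equation}\label{eq-HT}
\Big[(\#B)^{-1/2}\,e(-R^{-1}b\cdot\ell)\Big]_{b\in B,\,\ell\in L}
\end{equation}
is a unitary matrix. Let $\delta_A$ denote the uniform probability measure on a finite set $A$. A sequence $\{(R_n,B_n,L_n):n\ge1\}$ of Hadamard triples \emph{generates} the measure
\begin{equation}\label{eq-mu}
\mu=\delta_{R_1^{-1}B_1}*\delta_{(R_2R_1)^{-1}B_2}*\cdots*\delta_{(R_n\cdots R_1)^{-1}B_n}*\cdots,
\end{equation}
provided that the finite convolutions converge weakly. Each finite convolution is spectral, but the limit need not be. The resulting problem goes back to Strichartz \cite{Strichartz} and is posed in this generality by Li, Miao and Wang \cite{LMW}.

\begin{question}
Which sequences of Hadamard triples in $\R^d$ generate spectral measures?
\end{question}

Constant sequences always do. This was proved by {\L}aba and Wang \cite{LW} for $d=1$ and by Dutkay, Haussermann and Lai \cite{DHL} for all $d$. For $d=1$, so does every sequence taken from finitely many triples with $\gcd(B_j-B_j)=1$, by \cite{LMW} and independently by Lu, Dong and Zhang \cite{LDZ}. Sufficient conditions for more general sequences are given in \cite{AFL,DL,LMW22,LiWang,MZ,Strichartz}. They rest on lower bounds for the Fourier transforms of the tails of \eqref{eq-mu}, such as equi-positivity. For infinite convolutions with special digit sets, for instance two-element or consecutive ones, there are also necessary and sufficient conditions \cite{Dai,DaiHeLau,DengLi}.

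In this paper we show that, from dimension two on, no criterion of this kind can answer the Question. Give the countable set $\mcal H_d$ of Hadamard triples in $\R^d$ the discrete topology. The sequences of triples then form the Polish space $\mcal H_d^{\N}$. A subset of a Polish space is \emph{analytic} if it is a projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of a zero-dimensional Polish space is its preimage under a continuous map. A complete analytic set is not Borel.

\begin{theorem}\label{main}
Let $d\ge2$. The sequences of Hadamard triples in $\R^d$ that generate spectral measures form a complete analytic subset of $\mcal H_d^{\N}$.
\end{theorem}

\begin{remark}
(i) A condition on a sequence is Borel if it is built, by countable quantifiers and limits, from statements about finitely many triples. Conditions on greatest common divisors, growth rates or convergence of series are Borel. So is the existence of an equi-positive subsequence of tails, which can be tested at rational points. The definition of spectrality instead quantifies over all countable sets $\Lambda$. Theorem \ref{main} says that this quantifier cannot be removed.

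(ii) The model for such a statement is the theorem of Kaufman and Solovay that the closed sets of uniqueness for trigonometric series do not form a Borel class; see \cite{KL}. Our proof does not use their methods.

(iii) Our examples involve infinitely many different triples and need two coordinates. We do not know whether Theorem \ref{main} holds for $d=1$.
\end{remark}

The following consequence is immediate.

\begin{corollary}\label{cor}
Let $d\ge2$. Every Borel condition that is sufficient for the spectrality of \eqref{eq-mu} fails to be necessary, and every Borel condition that is necessary fails to be sufficient.
\end{corollary}

To prove Theorem \ref{main}, we solve the spectral problem completely for one family of sequences. Regard $\N=\{1,2,\dots\}$ as the binary tree in which $n$ has the children $2n$ and $2n+1$. A \emph{branch} is a set $\{n_0,n_1,\dots\}$ in which $n_0=1$ and $n_{k+1}$ is a child of $n_k$. Put
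$$\mcal S=\{S\sse\N: S\cap X\text{ is infinite for some branch }X\}.$$

\begin{theorem}\label{tree}
For every $S\sse\N$ there is a sequence $\{(R_n,B_n,L_n):n\ge1\}$ of Hadamard triples in $\R^2$ with the following properties.

\noindent$(\mathrm i)$ The $n$-th triple depends only on $S\cap\{1,\dots,n-1\}$. The matrix $R_n$ is diagonal, and the matrix \eqref{eq-HT} is, after reordering, the Fourier matrix of a cyclic group.

\noindent$(\mathrm{ii})$ The sequence generates a compactly supported measure $\mu_S$, and the map from digit sequences to their sums is injective on a set of full measure.

\noindent$(\mathrm{iii})$ The measure $\mu_S$ is spectral if and only if $S\in\mcal S$. In that case it has a spectrum in $\Z^2$.
\end{theorem}

Thus the complexity is not caused by overlaps, by unbounded supports or by unusual Hadamard matrices. The mechanism is as follows. A spectrum can separate the digits of the $n$-th factor by vertical frequencies, as $L_n$ does, or by horizontal ones. The horizontal choice at a vertex forces the same choice at its parent and forbids it at its sibling, so it can be kept up along one branch only. The frequencies used at $n$ make the Fourier transform of the next factor small, except when $n\in S$ and the choice is horizontal. Completeness requires this exception to occur infinitely often.

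On the line we obtain the analogous result for general measures.

\begin{theorem}\label{line}
The spectral measures form a complete analytic subset of $\mcal P([0,1])$, and of $\mcal P(\R^d)$ for every $d\ge1$.
\end{theorem}

Section \ref{sec-pre} collects the facts that we need and proves a lemma that locates the differences of a spectrum. In Section \ref{sec-con} we construct the triples. Theorems \ref{tree} and \ref{main} are proved in Section \ref{sec-main}, and Theorem \ref{line} in Section \ref{sec-line}.

\section{Preliminaries}\label{sec-pre}

For $n\in\N$, let $n^-=\lfloor n/2\rfloor$, and let $n^*$ be the other element of $\{2n^-,2n^-+1\}$. For $n\ge2$ these are the parent and the sibling of $n$, while $1^-=1^*=0$. A \emph{chain} is a subset of a branch, so $S\in\mcal S$ exactly when $S$ contains an infinite chain. Subsets of $\N$ are identified with points of $\{0,1\}^\N$.

\begin{lemma}\label{lem-S}
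The set $\mcal S$ is complete analytic.
\end{lemma}
\begin{proof}
It is analytic by its definition. The trees of finite sequences of nonnegative integers that have an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}. Send $(k_1,\dots,k_r)$ to the integer with binary expansion $1\,0^{k_1}1\cdots0^{k_r}1$. One sequence extends another if and only if its image is a descendant of the image of the other. So a tree has an infinite branch if and only if its image belongs to $\mcal S$. The image depends continuously on the tree.
\end{proof}

We write $\wh\mu(z)=\int e(-z\cdot x)\D\mu(x)$, $M_A=\wh{\delta_A}$ and $\Delta(\Lambda)=(\Lambda-\Lambda)\sm\{0\}$. A set $\Lambda$ is \emph{orthogonal} for $\mu$ if $\wh\mu$ vanishes on $\Delta(\Lambda)$. The next criterion is due to Jorgensen and Pedersen \cite{JP}; see \cite[Section 2]{LMW} for measures without compact support.

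\begin{theorem}\label{criterion}
A countable set $\Lambda$ is a spectrum of $\mu\in\mcal P(\R^d)$ if and only if $\sum_{\lambda\in\Lambda}|\wh\mu(\zeta+\lambda)|^2=1$ for all $\zeta\in\R^d$.
\end{theorem}

\begin{lemma}\label{lem-analytic}
The spectral measures form an analytic subset of $\mcal P(\R^d)$. The sequences that generate spectral measures form an analytic subset of $\mcal H_d^\N$.
\end{lemma}
\begin{proof}
Let $(\lambda_k)$ be a finite or infinite sequence with $\wh\mu(\lambda_k-\lambda_l)=0$ for $k\ne l$. The identity in Theorem \ref{criterion} holds at $\zeta$ exactly when $e_{-\zeta}$ lies in the closed span of the $e_{\lambda_k}$. The set of such $\zeta$ is closed, so it is enough to test $\zeta\in\Q^d$. Hence the pairs consisting of a measure and an enumerated spectrum form a Borel set, which gives the first assertion. The $n$-th finite convolution is a continuous function on $\mcal H_d^\N$. So the limit \eqref{eq-mu} exists on a Borel set and is a Borel function there. This gives the second assertion.
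\end{proof}

Let $A_1,A_2,\dots\sse\R^d$ be finite nonempty sets with $\sum_n\max_{a\in A_n}|a|<\infty$, and write
$$\mu=\delta_{A_1}*\delta_{A_2}*\cdots=\mu_n*\mu_{>n},\qquad\mu_n=\delta_{A_1}*\cdots*\delta_{A_n}.$$
Then $\wh\mu=\prod_nM_{A_n}$, and $\mu$ is the image of the uniform product measure on $\prod_nA_n$ under $(a_n)\mapsto\sum_na_n$. We say that $\mu$ is \emph{uniquely coded} if this map is injective on a Borel set of full measure. In that case it identifies $L^2(\mu)$ with $L^2(\prod_nA_n)$, and the digits $a_n$ are independent random variables on $(\R^d,\mu)$.

We call $A'$ a \emph{model} of a finite set $A$ if $\#A'=\#A$ and $A'-A'\sse A-A$. Define
$$\mcal C(A)=\{z\in\R^d:M_{A'}(z)=0\text{ for every model }A'\text{ of }A\}.$$
In the plane, $M_A$ usually has many zeros over which we have no control. The following lemma allows us to ignore them. The idea of testing Parseval's identity against a set $A'$ with $A'-A'\sse A-A$ is taken from Mao and Wu \cite[Proposition 2.3]{MW}.

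\begin{lemma}\label{lem-model}
If $\mu$ is uniquely coded and $\Lambda$ is a spectrum of $\mu$, then $\Delta(\Lambda)\sse\bigcup_n\mcal C(A_n)$.
\end{lemma}
\begin{proof}
Let $z\in\Delta(\Lambda)$. After translating $\Lambda$, we may assume that $0,z\in\Lambda$. Choose $n$ with $\wh\mu_{>n}(z)\ne0$. For $a,a'\in A_1\times\cdots\times A_n$, Parseval's identity for the indicator functions of the two corresponding cylinders gives
$$\sum_{\lambda\in\Lambda}e\Big(-\lambda\cdot\sum_{b\le n}(a_b-a_b')\Big)|\wh\mu_{>n}(\lambda)|^2=
\begin{cases}\prod_{b\le n}\#A_b,&a=a',\\0,&a\ne a'.\end{cases}$$
The left side depends only on the differences $a_b-a_b'$. So if $A_b'$ is a model of $A_b$ for each $b\le n$, the same identity holds for $a,a'\in A_1'\times\cdots\times A_n'$. Averaging over all such pairs, we obtain
$$\sum_{\lambda\in\Lambda}|\wh\mu_{>n}(\lambda)|^2\prod_{b\le n}|M_{A_b'}(\lambda)|^2=1.$$
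The term $\lambda=0$ equals $1$. Thus $\prod_{b\le n}M_{A_b'}(z)=0$ for every choice of models, and so $z\in\mcal C(A_b)$ for some $b\le n$.
\end{proof}

\section{Construction of the Hadamard triples}\label{sec-con}

Fix $S\sse\N$. A frequency $z\in\R^2$ is always written as $z=(\xi,\eta)$.

\subsection{Lattices and zero sets}
Choose, independently of $S$, primes $p_1<p_2<\cdots$ congruent to $1$ modulo $4$ and primes $q_1<q_2<\cdots$ congruent to $3$ modulo $4$ such that
\begin{equation}\label{eq-q}
q_n\ge2^{n+3}p_1p_2\cdots p_{2n+1}.
\end{equation}
Put $p_0=q_0=P_{-1}=Q_{-1}=1$. For $n\ge0$ define the odd square-free integers
$$K_n=p_nq_n,\qquad P_n=p_0\cdots p_{2n+1}\,q_0\cdots q_n,\qquad Q_n=K_0\cdots K_n,\qquad\Pi_n=Q_{2n+1}.$$
We also use powers of two $\rho_n$ and $s_n$. We set $\rho_0=s_0=1$ and choose the others in the order $\rho_1,s_1,\rho_2,s_2,\dots$. Writing $H_n=3(n+1)\rho_ns_n\Pi_n$, we let $\rho_n$ be the least power of two with
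\begin{equation}\label{eq-rho}
\rho_n\ge4^nq_{2n+1}H_{n-1}.
\end{equation}
In particular $\rho_{n-1}s_{n-1}\mid\rho_n$. The number $s_n$ is provided by Lemma \ref{lem-digit} below.

For $n\ge0$ consider the lattices
\begin{align*}
\Gamma_{n,0}&=\rho_n(P_{n-1}\Z\times Q_{n-1}\Z),&\Gamma_{n,1}&=\rho_n(p_{2n}p_{2n+1}P_{n-1}\Z\times Q_{n-1}\Z),\\
\Gamma_{n,2}&=\rho_n(P_n\Z\times Q_n\Z),&\Gamma_{n,3}&=\rho_n(P_n\Z\times s_nQ_n\Z).
\end{align*}
They satisfy $\Gamma_{0,0}=\Z^2$ and $\Gamma_{n,0}\supseteq\Gamma_{n,1}\supseteq\Gamma_{n,2}\supseteq\Gamma_{n,3}\supseteq\Gamma_{n+1,0}$. For $n\ge1$ let $Z_n=E_n\cup D_n\cup Y_n\cup J_n$, where
\begin{align*}
E_n&=\{z\in\Gamma_{n^-,0}:p_n\nmid\xi,\ p_{n^*}\mid\xi,\ K_{n^-}K_n\mid\eta\},\\
D_n&=\{z\in\Gamma_{n,1}:q_n\nmid\xi,\ K_n\mid\eta\},\\
Y_n&=\{z\in\Gamma_{n,1}:q_n\mid\xi,\ K_n\nmid\eta\},\\
J_n&=\Gamma_{n,2}\sm\Gamma_{n,3}.
\end{align*}
These symmetric sets will be the relevant zeros of the $n$-th factor. The horizontal choice uses $E_n$ and $D_n$, the vertical choice uses $Y_n$, and both use $J_n$. Their positions in the decreasing sequence of lattices are
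\begin{equation}\label{eq-position}
E_n\sse\Gamma_{n^-,0}\sm\Gamma_{n^-,1},\qquad D_n\cup Y_n\sse\Gamma_{n,1}\sm\Gamma_{n,2},\qquad J_n=\Gamma_{n,2}\sm\Gamma_{n,3}.
\end{equation}

\subsection{Cores}
In this subsection and the next we fix $n\ge1$ and write $p=p_n$, $q=q_n$, $K=K_n$ and $\rho=\rho_{n^-}$. The dual of a lattice $\Gamma=a\Z\times b\Z$ is $\Gamma^\perp=a^{-1}\Z\times b^{-1}\Z$, and its \emph{generators} are $(a^{-1},0)$ and $(0,b^{-1})$. Put
$$U=\big(\rho(p_{n^*}P_{n^--1}\Z\times Q_{n^-}\Z)\big)^\perp,\qquad V=\Gamma_{n,1}^\perp,\qquad W=\Gamma_{n,2}^\perp.$$
Then $\rho^{-1}\Z^2\sse U\sse V\sse W$ and $E_n=\{z\in U^\perp:p\nmid\xi,\ K\mid\eta\}$.

A \emph{core} is a set $T=\{t_{i,k}:0\le i<q,\ 0\le k<p\}$ of the form
\begin{equation}\label{eq-core}
t_{i,k}=\frac1\rho\Big(\frac kp+\frac iq,\ \frac{\pi(i,k)}K\Big)+v_i+u_{i,k},
\end{equation}
where $\pi$ is a bijection from the pairs $(i,k)$ onto $\{0,\dots,K-1\}$, $v_i\in V\cap[0,q/\rho]^2$ and $u_{i,k}\in U\cap[0,1/\rho]^2$. The second coordinates show that the $K$ points $t_{i,k}$ are distinct modulo $V$. There are finitely many cores, and all of them lie in $W$.

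\begin{lemma}\label{lem-core}
The set of common zeros of the functions $M_T$, where $T$ runs over all cores, is $E_n\cup D_n\cup Y_n$.
\end{lemma}
\begin{proof}
Put $(\xi',\eta')=z/\rho$. For $z\in U^\perp$ this is an integer vector, and
\begin{equation}\label{eq-mask}
K\,M_T(-z)=\sum_{i}e\Big(\frac{\xi'i}q+z\cdot v_i\Big)\sum_ke\Big(\frac{\xi'k}p+\frac{\eta'\pi(i,k)}K\Big).
\end{equation}
Division by $\rho$ does not affect divisibility by odd numbers. If $z\in E_n$, every inner sum vanishes. If $z\in\Gamma_{n,1}$, then $p\mid\xi'$ and $z\cdot v_i\in\Z$, so \eqref{eq-mask} equals
\begin{equation}\label{eq-mask2}
\sum_{i,k}e(\xi'i/q)\,e(\eta'\pi(i,k)/K).
\end{equation}
This vanishes for $z\in D_n\cup Y_n$.

Conversely, let $z\in\R^2$ be a common zero. Changing $u_{0,0}$ from $0$ to a generator of $U$ shows that $z\in U^\perp$.

Suppose that $z\notin\Gamma_{n,1}$. Then $e(z\cdot v)\ne1$ for a generator $v$ of $V$. Changing $v_0$ from $0$ to $v$ shows that the inner sum in \eqref{eq-mask} with $i=0$ vanishes for every $\pi$. Compare two bijections that agree at $(0,k)$ for all $k\ge1$ and take the values $0$ and $1$ at $(0,0)$. This gives $K\mid\eta'$. It follows that $p\nmid\xi'$, and $z\in E_n$.

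Suppose that $z\in\Gamma_{n,1}$. Take $\pi$ with $\pi(0,0)=0$ and $\pi(1,0)=1$, and exchange these two values. Subtracting the two sums \eqref{eq-mask2}, we get $(1-e(\xi'/q))(1-e(\eta'/K))=0$. If both factors were zero, \eqref{eq-mask2} would equal $K$. Hence $z\in D_n\cup Y_n$.
\end{proof}

The set $S$ enters the construction through the number
$$\theta_n=\begin{cases}1,&n-1\in S,\\q_{n-1},&n-1\notin S.\end{cases}$$
We call a core \emph{plain} if $\pi(i,k)=ip+k$, all $u_{i,k}$ are zero, and all $v_i$ belong to
$$G=\rho^{-1}\big((\theta_n^{-1}\Z\times K_{n-1}^{-1}\Z)\cap[0,q)^2\big)\sse V.$$
Every plain core $T$ satisfies
\begin{equation}\label{eq-plain}
T\sse\rho_{n^-}^{-1}\big((K_n\theta_n)^{-1}\Z\times(K_nK_{n-1})^{-1}\Z\big).
\end{equation}
A \emph{random plain core} is obtained by choosing the $v_i$ independently and uniformly from $G$. We say that $z\in\R^2$ is \emph{quiet at $n$} if the distance from $z/\rho_{n^-}$ to $\theta_n\Z\times K_{n-1}\Z$ in the maximum norm is less than $1/2$.

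\begin{lemma}\label{lem-quiet}
If $z$ is not quiet at $n$ and $T$ is a random plain core, then $\E|M_T(z)|^2\le2/q$.
\end{lemma}
\begin{proof}
We have $M_T(z)=q^{-1}\sum_ic_i\,e(-z\cdot v_i)$, where the $c_i$ are not random and $|c_i|\le1$. By independence, $\E|M_T(z)|^2\le1/q+|M_G(z)|^2$. The number $M_G(z)$ is a product of two averages of the form $(q\theta)^{-1}\sum_{l=0}^{q\theta-1}e(-xl/\theta)$, and in at least one of them $\operatorname{dist}(x,\theta\Z)\ge1/2$. That average has modulus at most $(q\theta|\sin(\pi x/\theta)|)^{-1}\le1/q$.
\end{proof}

\subsection{The digit sets}
We now stack many cores along an arithmetic progression. Stacking sets with a common spectrum is a known way to produce spectral sets; see \cite{DJ,KM}. Here the majority of the layers control the size of the Fourier transform, and the others enlarge the difference set.

\begin{lemma}\label{lem-digit}
There are a power of two $s_n\ge2$ and translates $T_0,\dots,T_{s_n-1}\sse W$ of cores such that the set
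$$A_n=\bigcup_{j=0}^{s_n-1}(jw_n+T_j),\qquad w_n=\Big(0,\frac1{\rho_ns_nQ_n}\Big),$$
has the following properties.

\noindent$(\mathrm i)$ $\#A_n=K_ns_n$ and $A_n\sse\Gamma_{n,3}^\perp\cap[0,2q_n/\rho_{n^-}]^2$.

\noindent$(\mathrm{ii})$ $T_j$ is a plain core for all but at most $2s_n/q_n$ indices $j$.

\noindent$(\mathrm{iii})$ If $z$ is not quiet at $n$, then $\sum_{y\in\Gamma_{n,2}/\Gamma_{n,3}}|M_{A_n}(z+y)|^2\le6/q_n$.

\noindent$(\mathrm{iv})$ $M_{A_n}$ vanishes on $Z_n$, and $\mcal C(A_n)\sse Z_n$.
\end{lemma}
\begin{proof}
Let $\mcal T$ be the finite family of sets $T+g$, where $T$ is a core and $g\in W\cap[0,1/\rho]^2$. Let $g_0=(0,1/(\rho_nQ_n))\in W$ and $\mcal T'=\mcal T\cup\{T+g_0:T\in\mcal T\}$. Let $\PP$ be the probability on $\mcal T'$ that equals $1-1/q$ times the law of a random plain core plus $1/q$ times the uniform distribution. Put $c=\min_{T\in\mcal T'}\PP(T)>0$.

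For a large power of two $s$, choose $T_0,\dots,T_{s-1}$ independently with law $\PP$. We claim that the following hold with probability tending to $1$ as $s\to\infty$.
\begin{itemize}
\item[(a)] Each $T\in\mcal T'$ occurs at most $2\PP(T)s$ times.
\item[(b)] For all $T,T'\in\mcal T'$ and $1\le l\le s/2$ there is $j$ with $T_{j+l}=T$ and $T_j=T'$.
\end{itemize}
For (a) this is the law of large numbers. For each $l\le s/2$ there are at least $s/4$ disjoint pairs $\{j,j+l\}$, so (b) fails with probability at most $s(\#\mcal T')^2(1-c^2)^{s/4}$. This proves the claim. Let $s=s_n\ge2$ be the least power of two for which a list satisfying (a) and (b) exists, and take the first such list in a fixed ordering. Write $w=w_n$, so that $sw=g_0$.

The points $jw$, $0\le j<s$, are distinct modulo $W$. All coordinates of points of $A_n$ lie in $[0,(q+6)/\rho]$. This gives (i), and (a) gives (ii). We have
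\begin{equation}\label{eq-stack}
M_{A_n}(z)=\frac1s\sum_{j=0}^{s-1}e(-jw\cdot z)M_{T_j}(z),
\end{equation}
and each $M_{T_j}$ is $\Gamma_{n,2}$-periodic. By Parseval's identity on $\Z/s\Z$, the sum in (iii) equals $s^{-1}\sum_j|M_{T_j}(z)|^2$. By (a) and Lemma \ref{lem-quiet}, this is at most $2(2/q+1/q)$.

By Lemma \ref{lem-core}, \eqref{eq-stack} vanishes on $E_n\cup D_n\cup Y_n$. On $J_n$ it is an average of the powers of a nontrivial $s$-th root of unity, so it vanishes there too.

It remains to show that $\mcal C(A_n)\sse Z_n$. Let $T,T'\in\mcal T$. By (b), the set $A_n-A_n$ contains $T-T$, and it contains $lw+T-T'$ for $0<|l|\le s/2$. The latter extends to $0<|l|<s$, by symmetry and because $lw+T-T'=(l-s)w+(T+g_0)-T'$. Therefore $\bigcup_j(jw+T_j')$ is a model of $A_n$ for all $T_0',\dots,T_{s-1}'\in\mcal T$, and \eqref{eq-stack} applies to it.

Let $z\in\mcal C(A_n)$. Varying $T_0'$, we see that $M_T(z)$ has the same value for all $T\in\mcal T$. If this value is zero, then $z\in Z_n$ by Lemma \ref{lem-core}. If not, comparing a core with its translates by the generators of $W$ gives $z\in\Gamma_{n,2}$. Then $\sum_je(-jw\cdot z)=0$, so $z\notin\Gamma_{n,3}$ and $z\in J_n$.
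\end{proof}

\subsection{The triples and the measure}
Let $\mathbf R_0$ be the identity matrix. For $n\ge1$ put $\mathbf R_n=\operatorname{diag}(\rho_nP_n,\rho_ns_nQ_n)$ and $z_n=(0,\rho_nQ_{n-1})\in\Gamma_{n,1}$, and define
$$R_n=\mathbf R_n\mathbf R_{n-1}^{-1},\qquad B_n=\mathbf R_nA_n,\qquad L_n=\{l\,\mathbf R_{n-1}^{-1}z_n:0\le l<K_ns_n\}.$$
By Lemma \ref{lem-digit}(i) and \eqref{eq-rho}, for $n\ge2$, $a\in A_n$ and $0\le j<s_n$ we have
\begin{equation}\label{eq-size}
\|a\|_\infty\le\frac{2^{2-n}}{H_{n^--1}},\qquad\|jw_n\|_\infty\le\frac{4^{-n}}{H_{n-1}}.
\end{equation}
Hence $\mu_S=\delta_{A_1}*\delta_{A_2}*\cdots$ exists and has compact support.

\begin{proposition}\label{prop-HT}
The $(R_n,B_n,L_n)$ are Hadamard triples that generate $\mu_S$. They satisfy $(\mathrm i)$ and $(\mathrm{ii})$ of Theorem \ref{tree}.
\end{proposition}
\begin{proof}
The diagonal entries of $R_n$ are integers greater than $1$. Also $B_n,L_n\sse\Z^2$ and $(R_n\cdots R_1)^{-1}B_n=A_n$. Up to normalization, the entries of \eqref{eq-HT} are $e(-l\,z_n\cdot a)$ with $a\in A_n$ and $0\le l<K_ns_n$. For $0<l<K_ns_n$, the vector $lz_n$ lies in $Y_n$ if $K_n\nmid l$ and in $J_n$ otherwise. So the matrix is unitary. In particular, the numbers $e(z_n\cdot a)$ are distinct. They are $K_ns_n$-th roots of unity, so the matrix is a Fourier matrix. The data of index $n$ depend on $S$ only through $\theta_1,\dots,\theta_n$. This proves (i).

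We show that $\mu_S$ is uniquely coded. Write each digit $a_b\in A_b$ as $j_bw_b+t_b$, where $t_b$ lies in the layer $T_{j_b}$ of $A_b$. By Lemma \ref{lem-digit}(ii) and the Borel--Cantelli lemma, almost surely this layer is a plain core for all large $b$. Let $(a_b)$ and $(a_b')$ be two such sequences with the same sum. For large $n$ put
$$x_n=\sum_{b\le n}(a_b-a_b')+\sum_{n<b\le2n+1}(t_b-t_b').$$
By Lemma \ref{lem-digit}(i) and \eqref{eq-plain}, $x_n\in(\rho_ns_n\Pi_n)^{-1}\Z^2$. Since the two sums agree and all digits have nonnegative coordinates, \eqref{eq-size} gives
$$\|x_n\|_\infty\le\frac1{H_n}\Big(\sum_{b>n}4^{-b}+\sum_{b>2n+1}2^{2-b}\Big)<\frac1{\rho_ns_n\Pi_n}.$$
Thus $x_n=0$. Modulo $1$, the inner product of $x_n$ with $(0,\rho_n\Pi_n)$ is $(j_n-j_n')\Pi_n/(Q_ns_n)$. As $\Pi_n/Q_n$ is odd, we get $j_n=j_n'$ for all large $n$. Hence $\sum_{b\le2n+1}(a_b-a_b')=x_n=0$ for all large $n$.

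Suppose that $a_b\ne a_b'$ for some $b\le2n+1$, and take the largest such $b$. The vector $z_b$ has integer inner product with all points of $A_1,\dots,A_{b-1}$. So $e(z_b\cdot a_b)=e(z_b\cdot a_b')$, which contradicts the first paragraph. Therefore the two sequences coincide.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Throughout this section $\mu=\mu_S$.

\subsection{From a branch to a spectrum}

\begin{proposition}\label{prop-if}
If $S\in\mcal S$, then $\mu$ has a spectrum in $\Z^2$.
\end{proposition}
\begin{proof}
Let $X$ be a branch with $X\cap S$ infinite. For $c\ge1$ define
$$\alpha_c=\Big(\frac{\rho_{c^-}\Pi_{c^-}}{p_c},0\Big),\quad
\beta_c=\Big(\frac{\rho_c\Pi_c}{q_c},0\Big),\quad
\gamma_c=\Big(0,\frac{\rho_c\Pi_c}{K_c}\Big),\quad
\kappa_c=(0,\rho_c\Pi_c).$$
We have $\alpha_c\in\Gamma_{c^-,0}$, $\beta_c,\gamma_c\in\Gamma_{c,1}$ and $\kappa_c\in\Gamma_{c,2}$. We give these four vectors the \emph{orders} $p_c,q_c,K_c,s_c$ and the \emph{levels} $c^-,c,c,c$, respectively. The vertex $c$ \emph{uses} $\alpha_c,\beta_c,\kappa_c$ if $c\in X$, and it uses $\gamma_c,\kappa_c$ if $c\notin X$. In both cases the product of the orders is $\#A_c$.

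Let $\Lambda_n$ be the set of linear combinations of the vectors used by $1,\dots,n$ in which each coefficient is a nonnegative integer smaller than the order of its vector. The sets $\Lambda_n$ increase, and we put $\Lambda=\bigcup_n\Lambda_n$.

First we show that $\Lambda_n$ is a spectrum of $\mu_n$. Arrange the used vectors by level, and within a level in the order $\alpha$, then $\beta$ or $\gamma$, then $\kappa$. Since $X$ contains no two siblings, there is at most one $\alpha$ at each level. Let $z$ be the difference of two combinations with different coefficients, and consider the first vector at which the coefficients differ.

If this vector is $\beta_c$ or $\gamma_c$, all later vectors lie in $\Gamma_{c,2}$, so $z\in D_c$ or $z\in Y_c$, respectively. If it is $\kappa_c$, all later vectors lie in $\Gamma_{c,3}$, so $z\in J_c$ because $\Pi_c/Q_c$ is odd. If it is $\alpha_c$, all later vectors lie in $\Gamma_{c^-,1}$, so $z\in\Gamma_{c^-,0}$, $p_c\nmid\xi$ and $p_{c^*}\mid\xi$. Moreover, $K_{c^-}K_c$ divides $\Pi_m$ for all $m\ge c^-$, and no $\gamma_m$ with $m\in\{c^-,c\}$ is used. Hence $K_{c^-}K_c\mid\eta$, and $z\in E_c$.

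In every case $z\in Z_c$ with $c\le n$. Thus $\Lambda_n$ is orthogonal for $\mu_n$ and has $\prod_{c\le n}\#A_c$ elements. So it is a spectrum of $\mu_n$, and $\Lambda$ is orthogonal for $\mu$.

Next we estimate the tail. Fix $\zeta\in\R^2$, and let $n\in X\cap S$, $\lambda\in\Lambda_n$ and $b>n$. Write $\lambda=\lambda'+\lambda''$, where $\lambda'$ collects the vectors of level less than $b^-$. At most three vectors are used at each level, so
$$\|\lambda'\|_1\le H_{b^--1},\qquad\|\lambda''\|_1\le H_n\le H_{b-1}.$$
We claim that
\begin{equation}\label{eq-window}
\lambda''\in\rho_{b^-}(K_b\theta_b\Z\times K_bK_{b-1}\Z).
\end{equation}
For $m\ge b^-$, the number $\rho_m\Pi_m$ is divisible by $\rho_{b^-}K_bK_{b-1}$. Hence, among the vectors of level at least $b^-$ used by $1,\dots,n$, only $\beta_n$ and $\gamma_n$ can lie outside the lattice in \eqref{eq-window}, and only if $b=n+1$. But $\gamma_n$ is not used, since $n\in X$. And $\beta_n$ does lie in the lattice, since $n\in S$ gives $\theta_{n+1}=1$. This proves \eqref{eq-window}.

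Let $a=jw_b+t\in A_b$, where $t$ belongs to a plain core. By \eqref{eq-plain} and \eqref{eq-window}, $\lambda''\cdot t\in\Z$. So $(\zeta+\lambda)\cdot a$ is congruent modulo $1$ to $(\zeta+\lambda')\cdot a+\lambda''\cdot jw_b$. By \eqref{eq-size}, this number has modulus at most $(\|\zeta\|_1+2)2^{2-b}$. Together with Lemma \ref{lem-digit}(ii), we obtain
$$|M_{A_b}(\zeta+\lambda)-1|\le4/q_b+2\pi(\|\zeta\|_1+2)2^{2-b}.$$
The right side is summable in $b$ and does not depend on $n$ or $\lambda$. By Bessel's inequality and Theorem \ref{criterion} for $\mu_n$,
$$1\ge\sum_{\lambda\in\Lambda}|\wh\mu(\zeta+\lambda)|^2\ge\min_{\lambda\in\Lambda_n}|\wh\mu_{>n}(\zeta+\lambda)|^2,$$
and the minimum tends to $1$ as $n\to\infty$ in $X\cap S$. By Theorem \ref{criterion}, $\Lambda$ is a spectrum of $\mu$.
\end{proof}

\subsection{From a spectrum to a branch}
Now let $\Lambda\sse\R^2$ be an arbitrary spectrum of $\mu$. By Proposition \ref{prop-HT} and Lemmas \ref{lem-model} and \ref{lem-digit}(iv),
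\begin{equation}\label{eq-diff}
\Delta(\Lambda)\sse\bigcup_{n\ge1}Z_n.
\end{equation}
We say that a vertex $n$ is \emph{active} at $\lambda\in\Lambda$ if $\lambda+E_n$ meets $\Lambda$.

\begin{lemma}\label{lem-active}
Let $\lambda\in\Lambda$.

\noindent$(\mathrm i)$ If $n\ge2$ is active at $\lambda$, then $n$ is active at every point of $C=\Lambda\cap(\lambda+\Gamma_{n^-,0})$, and every $z\in C-C$ satisfies $p_{n^*}\mid\xi$ and $K_{n^-}\mid\eta$.

\noindent$(\mathrm{ii})$ If $n\ge1$ is not active at $\lambda$, then $\lambda+Y_n$ meets $\Lambda$ and $\lambda+D_n$ does not.

\noindent$(\mathrm{iii})$ The vertices that are active at $\lambda$ form a chain.
\end{lemma}
\begin{proof}
(i) Choose $\lambda'\in\Lambda\cap(\lambda+E_n)$, and let $\lambda''\in C$. At least one of the differences $\lambda''-\lambda$ and $\lambda''-\lambda'$ has first coordinate not divisible by $p_n$. That difference lies in $\Gamma_{n^-,0}\sm\Gamma_{n^-,1}$, hence in $E_n\cup E_{n^*}$ by \eqref{eq-position} and \eqref{eq-diff}. It is not in $E_{n^*}$, where $p_n\mid\xi$. So it lies in $E_n$, and both assertions follow.

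(ii) Let $a,a'\in A_n$ be the points of the layer $T_0$ that correspond to $t_{0,0}$ and $t_{0,1}$ in \eqref{eq-core}. Consider the nonzero function $f=e_\lambda(\mathbf 1_{\{a_n=a\}}-\mathbf 1_{\{a_n=a'\}})$ in $L^2(\mu)$. There is $\lambda+z\in\Lambda$ with
$$0\ne\langle f,e_{\lambda+z}\rangle=\frac{e(-z\cdot a)-e(-z\cdot a')}{\#A_n}\prod_{b\ne n}M_{A_b}(z).$$
By \eqref{eq-diff}, $z\in Z_n\cup\{0\}$. If $z\in D_n\cup J_n\cup\{0\}$, then $z\in\Gamma_{n,1}$ and $K_n\mid\eta$. Then $z\cdot(a-a')\in\Z$ by \eqref{eq-core}, which is impossible. Since $n$ is not active at $\lambda$, we also have $z\notin E_n$. Thus $z\in Y_n$.

If $\lambda+z'\in\Lambda$ with $z'\in D_n$, then $z-z'$ lies in $\Gamma_{n,1}\sm\Gamma_{n,2}$ but in neither $D_n$ nor $Y_n$. This contradicts \eqref{eq-position} and \eqref{eq-diff}.

(iii) Let $n\ge2$ be active at $\lambda$. Both $E_{n^*}$ and $Y_{n^-}$ are contained in $\Gamma_{n^-,0}$. So by (i), neither $\lambda+E_{n^*}$ nor $\lambda+Y_{n^-}$ meets $\Lambda$. Hence $n^*$ is not active at $\lambda$, and by (ii) $n^-$ is. A set of vertices that is closed under taking parents and contains no two siblings is a chain.
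\end{proof}

The next lemma is the main estimate. As in Dai's proof of non-spectrality for Bernoulli convolutions \cite{Dai}, Parseval's sum is cut into pieces, each of which is made small by one factor of the convolution.

\begin{lemma}\label{lem-jump}
Let $\lambda_0\in\Lambda$ and $N\ge1$. Then some $n\in S$ with $n>N$ is active at a point of $\Lambda\cap(\lambda_0+\Gamma_{N,0})$.
\end{lemma}
\begin{proof}
We may assume that $\lambda_0=0$. Put $\Lambda'=\Lambda\cap\Gamma_{N,0}$, and suppose that the conclusion fails. Let $m=2N$, fix $a\in A_m$, and consider the unit vector $f=(\#A_m)^{1/2}\mathbf 1_{\{a_m=a\}}$. Then
$$|\langle f,e_\lambda\rangle|^2=\prod_{b\ge1}g_b(\lambda),\qquad\text{where } g_m=\frac1{\#A_m}\text{ and }g_b=|M_{A_b}|^2\text{ for }b\ne m.$$
By \eqref{eq-diff}, this product vanishes at $\lambda\in\Lambda$ unless $\lambda\in Z_m\cup\{0\}\sse\Gamma_{N,0}$. So Parseval's identity gives
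\begin{equation}\label{eq-one}
\sum_{\lambda\in\Lambda'}\prod_bg_b(\lambda)=1.
\end{equation}

Every $\lambda$ is quiet at all large vertices, because $\rho_n\to\infty$. For $n\ge m$, let $\Lambda^{(n)}$ consist of the $\lambda\in\Lambda'$ for which $n+1$ is the least vertex greater than $m$ at which $\lambda$ is quiet. These sets partition $\Lambda'$. Split $\Lambda^{(n)}$ further according to the residue of the first coordinate modulo $p_1\cdots p_{2n+1}$, and let $\Theta$ be one of the parts. We claim that
\begin{equation}\label{eq-part}
\sum_{\lambda\in\Theta}\prod_bg_b(\lambda)\le\frac6{q_n}.
\end{equation}
Given this, \eqref{eq-q} bounds the left side of \eqref{eq-one} by $\sum_{n\ge m}6\cdot2^{-n-3}<1$, which is a contradiction.

To prove \eqref{eq-part}, let $z\in\Delta(\Theta)$. By the choice of $\Theta$, $z\notin E_c$ for $c\le2n+1$. Suppose that $z\in D_n\cup Y_n$. Since $(n+1)^-\le n$, the vector $z/\rho_{(n+1)^-}$ has integer coordinates. All points of $\Theta$ are quiet at $n+1$, so this vector is at distance less than $1$ from $\theta_{n+1}\Z\times K_n\Z$, and therefore belongs to that lattice. It follows that $z\in D_n$ and $n\in S$. By Lemma \ref{lem-active}(ii), $n$ is then active at a point of $\Theta$, contrary to our assumption. Hence $z\notin D_n\cup Y_n$. By \eqref{eq-position} and \eqref{eq-diff}, every $z\in\Delta(\Theta)$ satisfies
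\begin{equation}\label{eq-split}
z\in\bigcup_{b<n}Z_b\ \text{ if }z\notin\Gamma_{n,2},\qquad z\in\bigcup_{b>n}Z_b\ \text{ if }z\in\Gamma_{n,3}.
\end{equation}

We now sum in three steps. First, the points of $\Theta$ in one coset of $\Gamma_{n,3}$ are orthogonal for $\mu_{>n}$ by \eqref{eq-split}. By Bessel's inequality, the sum of $\prod_{b>n}g_b$ over these points is at most $1$. The functions $g_1,\dots,g_n$ are constant on the coset.

Second, consider a coset of $\Gamma_{n,2}$ that meets $\Theta$. The sum of $g_n$ over the $s_n$ cosets of $\Gamma_{n,3}$ inside it is at most $6/q_n$. For $n>m$ this is Lemma \ref{lem-digit}(iii), since no point of $\Theta$ is quiet at $n$. For $n=m$ the sum equals $1/K_n$. The functions $g_1,\dots,g_{n-1}$ are constant on the coset.

Third, let $\Theta_0\sse\Theta$ contain one point from each coset of $\Gamma_{n,2}$ that meets $\Theta$. The first two steps give
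$$\sum_{\lambda\in\Theta}\prod_bg_b(\lambda)\le\frac6{q_n}\sum_{\lambda\in\Theta_0}\prod_{b<n}g_b(\lambda).$$
By \eqref{eq-split}, $\Theta_0$ is orthogonal for $\mu_{n-1}$. Apply Bessel's inequality in $L^2(A_1\times\cdots\times A_{n-1})$ to $f$ if $n>m$, and to the constant $1$ if $n=m$. It shows that the last sum is at most $1$, and \eqref{eq-part} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
In view of Propositions \ref{prop-HT} and \ref{prop-if}, it remains to show that $S\in\mcal S$ if $\mu_S$ has a spectrum $\Lambda$. By Lemma \ref{lem-jump}, some $n_1\in S$ with $n_1\ge2$ is active at a point $\lambda_1\in\Lambda$. Suppose that $n_k\in S$, $n_k\ge2$, is active at $\lambda_k$. Lemma \ref{lem-jump} with $N=n_k$ gives a vertex $n_{k+1}\in S$, $n_{k+1}>n_k$, that is active at some $\lambda_{k+1}\in\Lambda\cap(\lambda_k+\Gamma_{n_k,0})$. By Lemma \ref{lem-active}(i), $n_k$ is also active at $\lambda_{k+1}$. By Lemma \ref{lem-active}(iii), $n_{k+1}$ is a descendant of $n_k$. Thus $\{n_1,n_2,\dots\}$ is an infinite chain in $S$.
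\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set in question is analytic by Lemma \ref{lem-analytic}. For $d=2$, Theorem \ref{tree} provides a continuous map $\{0,1\}^\N\to\mcal H_2^\N$ under which its preimage is $\mcal S$. So it is complete analytic by Lemma \ref{lem-S}. For $d>2$, use the triples $(R_n\oplus2I_{d-2},B_n\times\{0\},L_n\times\{0\})$. They generate $\mu_S\times\delta_0$, which is spectral if and only if $\mu_S$ is.
\end{proof}

\section{Proof of Theorem \ref{line}}\label{sec-line}

We build a measure with a prescribed set of Fourier zeros by successive approximation. A \emph{density} is a Borel function $h$ on $[0,1]$ that has integral $1$ and is bounded above and below by positive constants. We identify it with the measure $h(x)\D x$. In the two lemmas below, $h$ is a density and $N=-N$ is a finite subset of $\Z\sm\{0\}$ on which $\wh h$ vanishes.

\begin{lemma}\label{lem-zeros}
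There are densities $h'$, arbitrarily close to $h$ in the uniform norm, such that the real zeros of $\wh{h'}$ are exactly the points of $N$ and all of them are simple.
\end{lemma}
\begin{proof}
Take a nonzero real function $\varphi\in C_c^\infty(0,1)$. The entire function $\wh\varphi$ has countably many zeros. After multiplying $\varphi$ by $e^{tx}$ for a suitable real $t$, we may assume that none of them is real. Let $\psi\in C_c^\infty(0,1)$ be the real function with $\wh\psi(\xi)=\wh\varphi(\xi)\prod_{z\in N,\,z>0}(\xi^2-z^2)$. Then $\Psi=\wh h/\wh\psi$ is smooth on $\R$. For real $a,b$, the Fourier transform of $h+a\psi+b\psi'$ is
$$\wh\psi(\xi)\big(\Psi(\xi)+a+2\pi ib\xi\big).$$
The second factor vanishes at a real $\xi\ne0$ only if $(a,b)=-(\operatorname{Re}\Psi(\xi),\operatorname{Im}\Psi(\xi)/(2\pi\xi))$. These pairs form a null set in $\R^2$. Choose a small pair outside it and normalize.
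\end{proof}

The second lemma uses lacunary frequencies in the manner of a Riesz product, but with dependent factors.

\begin{lemma}\label{lem-extend}
Let $\Lambda\sse\Z$ be a finite set with $\Delta(\Lambda)\sse N$. Let $f\in C[0,1]$, $\ep>0$ and $C>0$, and let $O$ be a neighbourhood of $h$ in $\mcal P([0,1])$. Then there are a density $h'\in O$ and a possibly empty set $F=\{D,D^2,\dots,D^M\}$, with $D>C$ an integer, such that $\wh{h'}$ vanishes on $N'=N\cup\Delta(\Lambda\cup F)$ and the distance in $L^2(h')$ from $f$ to $\operatorname{span}\{e_\lambda:\lambda\in\Lambda\cup F\}$ is less than $\ep$.
\end{lemma}
\begin{proof}
Subtract from $f$ its orthogonal projection in $L^2(h)$ onto the span of $\{e_\lambda:\lambda\in\Lambda\}$. If the remainder is zero, take $h'=h$ and $F=\emptyset$. Otherwise it suffices to approximate the normalized remainder $g$. This function is continuous, has norm $1$ in $L^2(h)$, and is orthogonal to $e_\lambda$ for $\lambda\in\Lambda$.

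Fix an even $M\ge\|g\|_\infty^2$. Choose unimodular Borel functions $u^+,u^-$ with $(u^++u^-)/2=g/\sqrt M$. For $x\in[0,1]$, let $u=(u_1,\dots,u_M)$ be a uniformly random arrangement of $M/2$ copies of $u^+(x)$ and $M/2$ copies of $u^-(x)$. Then $\sum_ju_j=\sqrt M\,g(x)$, so by symmetry
$$\E u_j=\frac{g(x)}{\sqrt M},\qquad\E u_j\overline{u_k}=\frac{|g(x)|^2-1}{M-1}\quad(j\ne k).$$
Take a strictly positive trigonometric polynomial on the unit circle with mean $1$ and with first Fourier coefficient $r\in(0,1)$ close to $1$. A convex combination of $1$ and a Fej\'er kernel will do. Convolve the law of $u$ with it in each coordinate. This multiplies the two moments above by $r$ and $r^2$. The new law has a density $P(x,u)$ with respect to Haar measure. It is a trigonometric polynomial in $u$ of fixed degree, its coefficients are bounded Borel functions of $x$, and it has a positive lower bound.

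Put $u_D(x)=(e(Dx),\dots,e(D^Mx))$ and $h_D(x)=h(x)P(x,u_D(x))$. Let $\Phi(x,u)$ be any trigonometric polynomial in $u$ with bounded Borel coefficients. The Riemann--Lebesgue lemma gives
$$\lim_{D\to\infty}\int_0^1\Phi(x,u_D(x))h_D(x)\D x=\int_0^1\!\!\int\Phi(x,u)P(x,u)\D u\ h(x)\D x.$$
In particular $h_D\to h$ weakly. For $\lambda\in\Lambda$ and $j\ne k$, the inner products in $L^2(h_D)$ satisfy
$$\langle e_{D^j},e_\lambda\rangle\to\frac r{\sqrt M}\langle g,e_\lambda\rangle_{L^2(h)}=0,\qquad
\langle e_{D^j},e_{D^k}\rangle\to r^2\,\frac{\|g\|_{L^2(h)}^2-1}{M-1}=0,$$
and
$$\Big\|g-\frac1{\sqrt M}\sum_{j=1}^Me_{D^j}\Big\|_{L^2(h_D)}^2\to2-2r.$$
The cardinality of $N'$ is bounded independently of $D$. So the real function $\sum_{z\in N'}\wh{h_D}(z)e_z$ tends to zero uniformly. Subtract it from $h_D$ and normalize. If $r$ is close enough to $1$ and $D$ is then large enough, the result is the required density $h'$.
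\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Fix a compatible metric on the compact space $\mcal P([0,1])$, and let $S\sse\N$. Start with $h_0=1$, $\Lambda_0=\{0\}$, $N_0=\emptyset$ and $O_0=\mcal P([0,1])$. For $n\ge1$ we choose a finite set $F_n\sse\N$, empty if $n\notin S$, and put
$$\Lambda_n=\Lambda_{n^-}\cup F_n,\qquad N_n=N_{n-1}\cup\Delta(\Lambda_n).$$
Each new element of $\bigcup_nF_n$ will be more than ten times every element chosen before it. We also choose a density $h_n$ with $\wh{h_n}=0$ on $N_n$, and an open neighbourhood $O_n$ of $h_n$ of diameter less than $1/n$ with $\overline{O_n}\sse O_{n-1}$. We require that every $\sigma\in O_n$ with $\wh\sigma=0$ on $N_n$ has the following properties.
\begin{itemize}
\item[(a)] If $n\in S$, then each of $1,x,\dots,x^n$ is at distance less than $1/n$ in $L^2(\sigma)$ from $\operatorname{span}\{e_\lambda:\lambda\in\Lambda_n\}$.
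\item[(b)] All zeros of $\wh\sigma$ in $[-n,n]$ belong to $N_n$.
\item[(c)] The support of $\sigma$ has at least $n$ points.
\end{itemize}

If $n\in S$, apply Lemma \ref{lem-extend} successively to $1,x,\dots,x^n$, starting from $h_{n-1}$, $N_{n-1}$ and $\Lambda_{n^-}$ and staying in $O_{n-1}$. Let $F_n$ be the set of all the new frequencies. Each approximation is an open condition on the measure, so it can be preserved in the later steps. Then, whether or not $n\in S$, apply Lemma \ref{lem-zeros} with $N=N_n$ to obtain $h_n\in O_{n-1}$.

Properties (a) and (c) hold on a neighbourhood of $h_n$. If $\sigma$ is close to $h_n$, then $\wh\sigma$ and its derivative are uniformly close to those of $\wh{h_n}$ on $[-n,n]$. So $\wh\sigma$ has no zeros in $[-n,n]$ away from $N_n\cap[-n,n]$. Near a point $z$ of that set with $\wh\sigma(z)=0$, the quotient $\wh\sigma(\xi)/(\xi-z)$ is close to the derivative of $\wh{h_n}$ at $z$, which is not zero. Hence (b) holds when $O_n$ is small. This completes step $n$.

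We make the choices at step $n$ depend only on $S\cap\{1,\dots,n\}$. The densities $h_n$ then converge weakly to a measure $\nu_S\in\bigcap_nO_n$ that depends continuously on $S$. The real zero set of $\wh{\nu_S}$ is exactly $\bigcup_n\Delta(\Lambda_n)$ by (b), and $L^2(\nu_S)$ is infinite-dimensional by (c).

Suppose that a branch $X$ meets $S$ infinitely often. Then $\bigcup_{n\in X}\Lambda_n$ is orthogonal for $\nu_S$. By (a), the closed span of its exponentials contains all polynomials. So $\nu_S$ is spectral.

Conversely, let $\Theta$ be a spectrum of $\nu_S$ with $0\in\Theta$, and put $\mcal F=\{0\}\cup\bigcup_nF_n$. By lacunarity, two sums of three elements of $\mcal F$ are equal only if they have the same terms. So each nonzero element of $\Theta$ is uniquely of the form $a-b$ with $a,b\in\mcal F$. If $a-b$ and $a'-b'$ are two different such elements, their difference has the form $a''-b''$. Then $a+b'+b''=a'+b+a''$, which forces $a=a'$ or $b=b'$. As this holds for any two of the pairs $(a,b)$, either all of them have the same first entry or all have the same second entry. Thus $\Theta$ or $-\Theta$ is a translate of an infinite set $\Theta'\sse\mcal F$. Again by uniqueness, any two points of $\Theta'$ lie in a common $\Lambda_n$. Hence $\{n:F_n\cap\Theta'\ne\emptyset\}$ is an infinite chain in $S$.

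We have shown that $\nu_S$ is spectral if and only if $S\in\mcal S$. The same holds for $\nu_S\times\delta_0\in\mcal P(\R^d)$. The theorem now follows from Lemmas \ref{lem-S} and \ref{lem-analytic}.
\end{proof}

\begin{remark}
If $S$ is itself a branch, the proof shows that the spectra of $\nu_S$ are exactly the sets $t+\mcal F$ and $t-\mcal F$, $t\in\R$. So a spectral measure can have a lacunary spectrum that is unique up to translation and reflection.
\end{remark}

\end{document}
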